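\documentclass[11pt]{amsart}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{booktabs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}

\title[Failure of the degree bound $2N-3$ for $N\ge 11$]
{Failure of the degree bound $2N-3$ for rational proper maps\\
from $\B^2$ to $\B^N$ with $N\ge11$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D'Angelo's bound $2N-3$ for the degree of a rational proper map from
$\B^2$ to $\B^N$ is known to hold for $N\le4$ and to fail for $N\ge13$.
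We show that it fails for every $N\ge11$, by constructing explicit proper
polynomial maps of degree $3N-13$. The first counterexample in this family
maps $\B^2$ to $\B^{11}$ and has degree $20$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Denote by $\B^N$ the open unit ball of $\CC^N$. By a theorem of
Forstneri\v{c} \cite{Forstneric1989}, a proper holomorphic map
$f:\B^2\to\B^N$ that is sufficiently smooth up to the boundary is
rational, with degree bounded in terms of $N$. Here, if
$f=(P_1,\ldots,P_N)/Q$ in lowest terms, the degree of $f$ is the largest
of the degrees of $P_1,\ldots,P_N,Q$. We write $D_2(N)$ for the maximal
degree of a rational proper map from $\B^2$ to $\B^N$.

D'Angelo conjectured that
\begin{equation}\label{eq:conjecture}
D_2(N)=2N-3.
\end{equation}
D'Angelo--Kos--Riehl \cite{DKR2003} showed that $2N-3$ is exactly the
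maximal degree among monomial maps, and Meylan \cite{Meylan2006} proved
that $D_2(N)\le N(N-1)/2$. The case $N=2$ of \eqref{eq:conjecture} is
Alexander's theorem \cite{Alexander1977}, and the case $N=3$ follows from
the classification of Faran \cite{Faran1982}. Hu--Shi--Yuan
\cite[Theorem~1.1]{HSY2026} settled the case $N=4$, excluding degree six
by intersection theory.

One would like to know to which target dimensions the theorem of
Hu--Shi--Yuan extends. Grundmeier \cite{Grundmeier2026} showed that it
does not extend to all of them. For integers $m>k\ge1$ he constructed
proper polynomial maps from $\B^2$ to $\B^N$ with
\begin{equation}\label{eq:Grundmeier}
N=m+k^2+1,\qquad \deg f=m(k+1).
\end{equation}
The choice $k=2$ gives $D_2(N)\ge3N-15$, so \eqref{eq:conjecture} is false
for $N\ge13$. Larger values of $k$ give degrees of order $N^{3/2}$.
Chen--Gao--Yin--Yuan \cite{CGYY2026} obtained superlinear lower bounds in
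every source dimension at least two. This leaves \eqref{eq:conjecture}
undecided for $5\le N\le12$. Our main result decides the cases $N=11$ and
$N=12$.

\begin{theorem}\label{thm:main}
For every $N\ge8$ there is a proper polynomial map $f:\B^2\to\B^N$ with
$f(0)=0$ and linearly independent components such that
\[
\deg f=3N-13.
\]
In particular, $D_2(N)>2N-3$ for every $N\ge11$.
\end{theorem}

Thus $D_2(11)\ge20$ and $D_2(12)\ge23$, whereas \eqref{eq:conjecture}
predicts $19$ and $21$. For $13\le N\le26$ the degree $3N-13$ also exceeds
every degree furnished by \eqref{eq:Grundmeier}.

\begin{remark}
The map of degree $20$ from $\B^2$ to $\B^{11}$ is as follows. Put
\[
g=\frac{13w^8+3z}{149}+\sqrt{\frac{8}{1043}}\;z^7w^7 .
\]
Seven of the components are
\[
\frac18\binom8j^{1/2}z^{j-1}w^{7-j}
\bigl(jw^8+(8-j)z-2j(8-j)g\bigr),\qquad 1\le j\le7,
\]
and the other four are
\[
\sqrt{\tfrac78}\,z(w^8-z+g),\qquad
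\sqrt{\tfrac78}\,w(w^8-z-11g),\qquad
\sqrt{105}\,z^2g,\qquad
\sqrt{\tfrac7{1192}}\,(13w^8+3z).
\]
\end{remark}

Theorem~\ref{thm:main} falls short of determining the full range of
validity of \eqref{eq:conjecture}. The cases $5\le N\le10$ remain open,
and we prove no new upper bound. We do find an obstruction to extending
the method of \cite{HSY2026} through this range. That method starts from
three projective properties of the map: it preserves orthogonality, its
image is linearly full, and the image of a general line spans a
hyperplane. For $N=7$ these properties do not imply the bound $2N-3=11$.

\begin{proposition}\label{prop:indefinite}
There are a Hermitian form $\langle\ ,\ \rangle$ of signature $(4,4)$ on
$\CC^8$ and a homogeneous polynomial map $F:\CC^3\to\CC^8$ of degree $13$,
whose entries are linearly independent and have no common factor, such
that
\begin{equation}\label{eq:orthogonal}
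\langle F(Z),F(W)\rangle=0
\qquad\text{whenever}\qquad
Z_0\overline{W_0}-Z_1\overline{W_1}-Z_2\overline{W_2}=0,
\end{equation}
and such that the image of a general line of $\PP^2$ spans a hyperplane of
$\PP^7$.
\end{proposition}

We outline the proof of Theorem~\ref{thm:main}. Two of its ingredients are
due to Grundmeier \cite{Grundmeier2026}, and they also underlie the
examples of \cite{CGYY2026}. The first is to multiply a power of a linear
form by a binary quadratic form with undetermined coefficients. The second
is to choose those coefficients recursively, so that squares cancel from
the two sides of a Hermitian identity. Grundmeier completes the squared
norm of the product to such an identity with four additional squares.

We require the two extreme coefficients of the quadratic form to be
divisible by $z$ and by $w$, respectively. This raises the final degree by
two. Arranging it through D'Angelo's partial tensor product
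\cite{DAngelo1988} would cost two more components. The new point is that
four additional squares, chosen differently, still suffice. This is the
identity \eqref{eq:key}, which we establish in
Section~\ref{sec:identity}. In Section~\ref{sec:proof} we perform the
cancellation and compute the degree. Proposition~\ref{prop:indefinite} is
independent of these sections and is proved in
Appendix~\ref{app:icosahedral}.

\section{A Hermitian identity on the sphere}\label{sec:identity}

Throughout this section $n\ge5$ is an integer, $(z,w)\in\partial\B^2$, and
\[
x:=|z|^2,\qquad y:=|w|^2,\qquad x+y=1.
\]
We use the positive constants
\begin{equation}\label{eq:constants}
\kappa:=\sqrt{\frac{n-1}{n}},\qquad \delta:=(2n-5)^2+4(n-1).
\end{equation}

\subsection{Binomial sums}

For a function $\psi$ on $\{1,\ldots,n-1\}$ put
\[
S(\psi):=\frac1{n(n-1)}\sum_{j=1}^{n-1}
\binom nj j(n-j)\,x^{j-1}y^{n-j-1}\psi(j).
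\]

\begin{lemma}\label{lem:moments}
We have
\begin{gather*}
S(1)=1,\qquad S(j)=1+(n-2)x,\qquad S(n-j)=1+(n-2)y,\\
S\bigl(j(n-j)\bigr)=n-1+(n-2)(n-3)xy.
\end{gather*}
\end{lemma}

\begin{proof}
Set $i=j-1$ and $l=n-j-1$. Since $\binom njj(n-j)=n(n-1)\binom{n-2}{i}$,
\[
S(\psi)=\sum_{i+l=n-2}\binom{n-2}{i}x^iy^l\,\psi(i+1).
\]
Apply $x\partial_x$, $y\partial_y$ and $xy\,\partial_x\partial_y$ to the
expansion of $(x+y)^{n-2}$, and then set $x+y=1$. This shows that the sums
of $1$, $i$, $l$ and $il$ against the weights $\binom{n-2}{i}x^iy^l$ are
\[
1,\qquad (n-2)x,\qquad (n-2)y,\qquad (n-2)(n-3)xy.
\]
The lemma follows because $j=1+i$, $n-j=1+l$ and $j(n-j)=n-1+il$.
\end{proof}

\subsection{The principal components}

Let $a,b,g$ be arbitrary complex numbers, and abbreviate
\[
u:=wa,\qquad v:=zb.
\]
Define $T_0:=w^{n-1}b$, $T_n:=z^{n-1}a$, and, for $1\le j\le n-1$,
\begin{equation}\label{eq:T}
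T_j:=\frac1n\binom nj^{1/2}z^{j-1}w^{n-j-1}
\bigl(ju+(n-j)v-2j(n-j)g\bigr).
\end{equation}
When $zw\ne0$, formula \eqref{eq:T} is also valid for $j=0$ and $j=n$.
For comparison with \cite{Grundmeier2026}, we note that
$\binom nj^{1/2}T_j$ is the coefficient of $s^jt^{n-j}$ in
\[
(zs+wt)^{n-2}
\Bigl(za\,s^2+\bigl(u+v-2(n-1)g\bigr)st+wb\,t^2\Bigr).
\]
Only the definition \eqref{eq:T} is used below.

\begin{lemma}\label{lem:norm}
On the sphere,
\[
\sum_{j=0}^n|T_j|^2=|a|^2+|b|^2+\kappa^2E,
\]
where
\begin{equation}\label{eq:E}
\begin{aligned}
E={}&-|u-v|^2
-4\bigl(1+(n-2)x\bigr)\re(u\bar g)
-4\bigl(1+(n-2)y\bigr)\re(v\bar g)\\
&+4\bigl(n-1+(n-2)(n-3)xy\bigr)|g|^2 .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume $zw\ne0$. From
\[
|ju+(n-j)v|^2=nj|u|^2+n(n-j)|v|^2-j(n-j)|u-v|^2
\]
we obtain
\[
\bigl|ju+(n-j)v-2j(n-j)g\bigr|^2
=nj|u|^2+n(n-j)|v|^2+j(n-j)\psi(j),
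\]
with
\[
\psi(j):=-|u-v|^2-4j\re(u\bar g)-4(n-j)\re(v\bar g)+4j(n-j)|g|^2 .
\]
Multiply by $n^{-2}\binom njx^{j-1}y^{n-j-1}$ and sum over $0\le j\le n$.
Since $\sum_jj\binom njx^jy^{n-j}=nx$, the first term contributes
$|u|^2/y=|a|^2$. In the same way the second contributes $|v|^2/x=|b|^2$.
The third contributes $\kappa^2S(\psi)$, and $S(\psi)=E$ by
Lemma~\ref{lem:moments}.
\end{proof}

\subsection{Completion by four squares}

The expression $E$ is a Hermitian form in $(u,v,g)$ whose coefficients
depend on $x$ and $y$. We add three squares to remove this dependence, and
a fourth to make the result a perfect square. Put
\[
h:=(2n-3)u+3v
\]
and
\begin{equation}\label{eq:R}
\begin{aligned}
R_1&:=z(u-v+g),&\qquad
R_2&:=w\bigl(u-v-(2n-5)g\bigr),\\
R_3&:=2\sqrt{(n-2)(n-3)}\;z^2g,&
R_4&:=h/\sqrt\delta .
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:key}
For all $(z,w)\in\partial\B^2$ and all $a,b,g\in\CC$,
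\begin{equation}\label{eq:key}
\sum_{j=0}^n|T_j|^2+\kappa^2\sum_{i=1}^4|R_i|^2
=|a|^2+|b|^2+\frac{\kappa^2}{\delta}\,|\delta g-h|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Since $x+y=1$,
\[
\begin{aligned}
|R_1|^2+|R_2|^2+|R_3|^2
={}&|u-v|^2+2\bigl(x-(2n-5)y\bigr)\re\bigl((u-v)\bar g\bigr)\\
&+\bigl(x+(2n-5)^2y+4(n-2)(n-3)x^2\bigr)|g|^2 .
\end{aligned}
\]
Add this to \eqref{eq:E}. The terms $|u-v|^2$ cancel. The coefficient of
$2\re(u\bar g)$ in the sum is
\[
x-(2n-5)y-2-2(n-2)x=-(2n-5)(x+y)-2=-(2n-3),
\]
and the coefficient of $2\re(v\bar g)$ is
\[
-x+(2n-5)y-2-2(n-2)y=-(x+y)-2=-3.
\]
Using $xy+x^2=x$ and $4(n-2)(n-3)+1=(2n-5)^2$, we find that the
coefficient of $|g|^2$ is
\[
4(n-1)+4(n-2)(n-3)x+x+(2n-5)^2y=4(n-1)+(2n-5)^2=\delta .
\]
Therefore
\[
E+|R_1|^2+|R_2|^2+|R_3|^2=\delta|g|^2-2\re(h\bar g).
\]
Adding $|R_4|^2=|h|^2/\delta$ turns the right side into
$|\delta g-h|^2/\delta$. Now \eqref{eq:key} follows from
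Lemma~\ref{lem:norm}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $N\ge8$ and put $n:=N-3\ge5$. We keep the notation of
Section~\ref{sec:identity}.

\subsection{Cancellation of two components}

The identity \eqref{eq:key} holds pointwise for arbitrary $a,b,g$, so we
may substitute polynomials in $(z,w)$ for them. Following the recursive
choice in \cite{Grundmeier2026}, take
\[
b:=1,\qquad a:=w^{n-1}.
\]
Then $u=w^n$, $v=z$ and $h=(2n-3)w^n+3z$. Next take
\begin{equation}\label{eq:g}
g:=\frac h\delta+\frac{(zw)^{n-1}}{\kappa\sqrt\delta}.
\end{equation}
With these choices,
\begin{equation}\label{eq:cancel}
T_0=w^{n-1}=a,\qquad
T_n=(zw)^{n-1}=\frac{\kappa}{\sqrt\delta}\,(\delta g-h).
\end{equation}
Formulas \eqref{eq:T} and \eqref{eq:R} now define a polynomial map
\[
f:=\bigl(T_1,\ldots,T_{n-1},\,
\kappa R_1,\,\kappa R_2,\,\kappa R_3,\,\kappa R_4\bigr):
\CC^2\longrightarrow\CC^{n+3}=\CC^N .
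\]

\begin{lemma}\label{lem:proper}
We have $f(0)=0$, and $f$ restricts to a proper map from $\B^2$ to $\B^N$.
\end{lemma}

\begin{proof}
The polynomials $u,v,g,h$ vanish at the origin, so $f(0)=0$. By
\eqref{eq:cancel}, the terms $|T_0|^2$ and $|T_n|^2$ on the left of
\eqref{eq:key} cancel the first and the last term on the right. What
remains is
\[
\|f\|^2=|b|^2=1\qquad\text{on }\partial\B^2 .
\]
The function $\|f\|^2$ is subharmonic and nonconstant, so $\|f\|<1$ on
$\B^2$ by the maximum principle. As $f$ is continuous on the closed ball
and sends the sphere to the sphere, it is proper.
\end{proof}

\subsection{Degree and linear independence}

\begin{lemma}\label{lem:degree}
The components of $f$ are linearly independent, and $\deg f=3n-4$.
\end{lemma}

\begin{proof}
The polynomials $u,v,h$ have degree at most $n$. By \eqref{eq:g}, the
homogeneous part of $g$ of highest degree is a nonzero multiple of
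$(zw)^{n-1}$, and its degree is $2n-2>n$. The coefficient of $g$ is
nonzero in each of $T_1,\ldots,T_{n-1},R_1,R_2,R_3$. Hence the highest
homogeneous part of each component of $f$ is a nonzero multiple of a single
monomial, as listed below.
\[
\begin{array}{c|ccccc}
\text{component}&T_j\ \ (1\le j\le n-1)&R_1&R_2&R_3&R_4\\
\hline
\text{monomial}&z^{n+j-2}w^{2n-j-2}&z^nw^{n-1}&z^{n-1}w^n&
z^{n+1}w^{n-1}&w^n\\
\text{degree}&3n-4&2n-1&2n-1&2n&n
\end{array}
\]
Since $n\ge5$, we have $3n-4>2n$. So these monomials are pairwise
distinct, and the largest degree is $3n-4$. In a nontrivial linear
combination of the components, the monomials belonging to the components
of largest degree that occur cannot cancel. This proves linear
independence. Finally, $f$ has denominator $1$, so it is in lowest terms
and its degree as a rational map is $3n-4$.
\end{proof}

\subsection{Completion of the proof}

By Lemmas~\ref{lem:proper} and~\ref{lem:degree}, the map $f:\B^2\to\B^N$
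is a proper polynomial map that fixes the origin, has linearly independent
components, and has degree $3n-4=3N-13$. This number exceeds $2N-3$
exactly when $N\ge11$. Theorem~\ref{thm:main} is proved. For $n=8$ we have
$\kappa^2=7/8$ and $\delta=149$, and $f$ is the map displayed in the
introduction. \qed

\appendix

\section{An icosahedral map in indefinite signature}
\label{app:icosahedral}

We prove Proposition~\ref{prop:indefinite}. The following binary forms
come from the classical invariant theory of the icosahedron; see
\cite{Klein1884}. The verification below does not use that theory. Put
\begin{align*}
A_7&:=\bigl(z^7-7z^2w^5,\ \ w^7+7z^5w^2\bigr),\\
A_{11}&:=\bigl(z^{11}+66z^6w^5-11zw^{10},\ \
11z^{10}w+66z^5w^6-w^{11}\bigr),\\
A_{12}&:=z^{11}w+11z^6w^6-zw^{11},\\
A_{13}&:=\bigl(z^{13}-39z^8w^5-26z^3w^{10},\ \
w^{13}+39z^5w^8-26z^{10}w^3\bigr).
\end{align*}

\begin{lemma}\label{lem:icosahedral}
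On $\partial\B^2$,
\begin{equation}\label{eq:icosahedral}
2250+77\|A_{13}\|^2+6006|A_{12}|^2=182\|A_{11}\|^2+2145\|A_7\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $x=|z|^2$, $y=|w|^2$ and $p=xy$, and set
\[
\xi:=2(x-y)\re(z^5\bar w^5),\qquad \eta:=2\re(z^{10}\bar w^{10}).
\]
When $x+y=1$, the sequences $x^k+y^k$ and $(x^k-y^k)/(x-y)$ both satisfy
the recurrence $s_{k+1}=s_k-ps_{k-1}$ and consist of polynomials in $p$.
Expanding the squares therefore gives
$\|A_k\|^2=\alpha_k+\beta_k\xi+\gamma_k\eta$, where
\begin{align*}
\alpha_7&=1-7p+63p^2-154p^3,\\
\alpha_{11}&=1+110p-1045p^2+3190p^3-3575p^4+5434p^5,\\
\alpha_{12}&=p-10p^2+35p^3-50p^4+25p^5+119p^6,\\
\alpha_{13}&=1-13p+65p^2+520p^3-4550p^4+10894p^5-9282p^6,
\end{align*}
and
\begin{align*}
\beta_7&=-7,&\gamma_7&=0,\\
\beta_{11}&=66+462p-1254p^2,&\gamma_{11}&=-11,\\
\beta_{12}&=11p-33p^2+11p^3,&\gamma_{12}&=-p,\\
\beta_{13}&=-39+234p-390p^2-858p^3,&\gamma_{13}&=-26+78p.
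\end{align*}
On substitution, each side of \eqref{eq:icosahedral} becomes
\[
\begin{aligned}
&2327+5005p-55055p^2+250250p^3-650650p^4+988988p^5\\
&\qquad+(-3003+84084p-228228p^2)\,\xi-2002\,\eta .
\end{aligned}
\]
This proves the identity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:indefinite}]
Write $Z=(t,z,w)$ and define
\[
F(Z):=\bigl(\sqrt{2250}\,t^{13},\ \sqrt{77}\,A_{13},\
\sqrt{6006}\,tA_{12};\ \ \sqrt{182}\,t^2A_{11},\
\sqrt{2145}\,t^6A_7\bigr)\in\CC^4\oplus\CC^4 .
\]
Let $\langle\ ,\ \rangle$ be the standard Hermitian form on the first
summand minus the standard form on the second. The eight entries have
degree $13$. They are linearly independent, because different blocks carry
different powers of $t$ and the two forms in each pair are not
proportional. They have no common factor, because $t$ does not divide the
entries of $A_{13}$. By Lemma~\ref{lem:icosahedral} and homogeneity,
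$\langle F(Z),F(Z)\rangle$ vanishes on the cone $|t|^2=|z|^2+|w|^2$.
Polarization gives \eqref{eq:orthogonal}.

A general line is the polar line of a point $W$ with $F(W)\ne0$. By
\eqref{eq:orthogonal}, its image lies in the hyperplane $F(W)^\perp$. It
remains to show that the entries of $F$ span a space of dimension at least
seven on such a line. In the chart $t=1$, parametrize the line as
$s\mapsto q+se$, with $q,e\in\CC^2$ general. For $k\in\{7,11,13\}$,
consider the pencil spanned by the two entries of $A_k$. A member that does
not vanish at $e$ restricts to a polynomial of degree $k$ in $s$. The ratio
of the two entries is a nonconstant rational function on $\PP^1$, so it is
unramified at the general point $[e]$. Hence the member that vanishes at
$e$ has a simple zero there, and it restricts to a polynomial of degree
exactly $k-1$. Together with the constant entry, we obtain polynomials of
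the seven distinct degrees $0,6,7,10,11,12,13$. They are linearly
independent, so the image of the line spans $F(W)^\perp$.
\end{proof}

\end{document}
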